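\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\sA{\mathcal A}\def\sE{\mathcal E}\def\sF{\mathcal F}
\def\sN{\mathcal N}\def\sR{\mathcal R}\def\sD{\mathcal D}
\def\eps{\varepsilon}\def\lam{\lambda}\def\Lam{\Lambda}
\def\gam{\gamma}\def\Gam{\Gamma}\def\vp{\varphi}
\def\Var{\operatorname{Var}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title{\bf Brownian motion on the magic carpet\\ and other self-similar cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness of Brownian motion on the limit of every
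symmetric cube substitution whose outer shell is Euclidean. The dimension and
the gluings inside the shell are arbitrary, and the rescaled graph Laplacians
converge along the full sequence. In particular the Laplacian on the magic
carpet of Bello, Li and Strichartz exists, and the infinite magic carpet is
transient and has the Liouville property.
\end{abstract}

\section{Introduction}

The {\sl magic carpet} is obtained from the construction of the Sierpinski
carpet by sewing up each hole as soon as it is cut: opposite sides of every
removed square are identified, as are opposite sides of the unit square.
At stage $n$ one has a closed surface tiled by $8^n$ squares, and hence a
$4$-regular {\sl cell graph}. This space was introduced by Bello, Li and
Strichartz \cite{BLS}, and studied further in \cite{MOS,GSS}. The computations
in these papers indicate that the graph Laplacians converge after
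renormalization; in \cite{GSS} the factor is found to be slightly larger than
$6$. A proof that the limit exists was left open. Goodman, Siu and Strichartz
\cite{GSS} also asked whether random walk on the infinite version of the cell
graph is transient, whether its heat kernel obeys a power law, and whether
bounded harmonic functions on it are constant. In this paper we answer these
questions.

For generalized Sierpinski carpets in $\bR^d$ the corresponding theory is well
developed. Diffusions were constructed by Barlow and Bass \cite{BB1,BB4} and
by Kusuoka and Zhou \cite{KZ}. Uniqueness was proved by Barlow, Bass, Kumagai
and Teplyaev \cite{BBKT}, and Cao and Chen \cite{CC} showed that the
approximations converge when normalized by an exact power. There are also
analytic constructions \cite{Kig,MS}, which apply under a hypothesis of low
dimension. Beyond the classical carpets, Cao and Qiu \cite{CQ} treat
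unconstrained carpets in $\bR^3$, and Cao, Qiu and Wang \cite{CQW} prove
existence on pillow-type carpets of Hausdorff dimension less than $2$.
Anttila and Eriksson-Bique \cite{AE} prove modulus estimates for a large class
of cubical spaces with reflection symmetries; Harnack inequalities for
symmetric spaces of this kind are raised as a problem in \cite[Section 1.1]{EB}.

The lower bounds in this theory typically come from reflecting a path in a
mirror which it is forced to cross. On the magic carpet this method breaks
down. Reflection in the diagonal is still a symmetry, but its fixed set does
not separate the space, since a path can pass from one side to the other
through a handle. A horizontal and a vertical crossing of a square need not
meet. The folding map of \cite{BBKT} is not available either, because it sends
two identified sides of a hole to opposite sides of the square. Finally, the
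spectral dimension turns out to exceed $2$, so functions of finite energy need
not be continuous.

Our argument does not use mirrors, and applies in the following generality.
Cut $Q=[0,1]^d$ into $L^d$ equal cubes and keep the {\sl shell} of those which
touch $\partial Q$. Replace the others by any finite collection of cubes,
possibly empty, and glue their facets and the inner facets of the shell
together by isometries in any way. If the result $Y$ is connected and has all
the symmetries of $Q$, we call it a {\sl rule}. (See Definition \ref{d:rule}.)
Let $N$ be the number of cubes in $Y$. Starting with a finite connected cube
complex $X$ and repeatedly replacing each cube by $Y$, we obtain complexes
$X_n$ and a compact limit space $(K_X,\varrho)$. Its cells of level $n$ have
diameter of order $2^{-n}$, and mass $N^{-n}$ for a natural measure $\mu$.

For a function $u$ on the cubes of $X_n$ let
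\[ \Delta_n u(w)=\sum_F \big(m_{w,F}(u)-u(w)\big). \]
Here $F$ runs over the facets of $w$, and $m_{w,F}(u)$ is the average of $u(v)$
over the facets $(v,F')$ identified with $(w,F)$, including $(w,F)$ itself. When
facets are glued in pairs, this is half the Laplacian of the cell graph. We
regard $u$ as a step function on $K_X$, and write $A_n$ for the operator which
averages over cells of level $n$.

\begin{theorem}\label{t:main}
Let $Y$ be a rule and $X$ a complex. There exist $\tau\ge4$, depending only on
$Y$, and a strongly local regular conservative Dirichlet form $(\sE_X,\sF_X)$ on
$L^2(K_X,\mu)$, with generator $\Delta$, such that the following hold.

(a) $(1-\tau^n\Delta_n)^{-1}A_n\to(1-\Delta)^{-1}$ in operator norm. In
particular, for each $j$ the $j$th eigenvalue of $-\tau^n\Delta_n$ converges to
that of $-\Delta$.

(b) The stationary random walks with generators $\tau^n\Delta_n$ converge in
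law, in the Skorokhod topology, to the stationary diffusion associated with
$\sE_X$.

(c) Let $\alpha=\log_2N$ and $\beta=\log_2\tau$. The diffusion has a continuous
transition density, and for $0<t\le1$
\begin{align*}
p_t(x,y)&\le Ct^{-\alpha/\beta}
 \exp\big(-C^{-1}(\varrho(x,y)^\beta/t)^{1/(\beta-1)}\big),\\
p_t(x,y)&\ge C^{-1}t^{-\alpha/\beta}\qquad\text{if }\varrho(x,y)^\beta\le t/C .
\end{align*}
\end{theorem}

When $X$ is a single cube without gluings we write $K$, $\sE$, $\sF$. The space
$K$ consists of $N$ copies of itself, and we write $f_1,\dots,f_N$ for the
pull-backs to $K$ of the restrictions of $f$ to these copies. The form $\sE_X$
is the sum of copies of $\sE$, one for each cube of $X$. Our second result
characterizes $\sE$.

\begin{theorem}\label{t:uniq}
Let $(\sE',\sF')$ be a regular Dirichlet form on $L^2(K,\mu)$ such that

(1) $(\sE',\sF')$ is invariant under the symmetries of the cube;

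(2) for some $r>0$, a continuous $f$ is in $\sF'$ if and only if all the $f_i$
are, and in that case $\sE'(f)=r\sum_i\sE'(f_i)$;

(3) $1\in\sF'$, $\sE'(1)=0$, and $\Var_\mu(f)\le c\,\sE'(f)$ for some $c<\infty$
and all $f\in\sF'$.

\noindent Then $r=\tau/N$, $\sF'=\sF$, and $\sE'$ is a constant multiple of
$\sE$. Conversely, $\sE$ satisfies (1)--(3).
\end{theorem}

Theorem \ref{t:tower} gives a version in which scale invariance is not assumed.
For the magic carpet we obtain the following.

\begin{corollary}\label{c:mc}
Theorems \ref{t:main} and \ref{t:uniq} hold for the magic carpet, and for its
variant with projective identifications, with $16/3\le\tau\le48/7$. In
particular the spectral dimension $2\log8/\log\tau$ is greater than $2$.
\end{corollary}

The {\sl infinite magic carpet} of \cite{GSS} is an increasing union of the
cell graphs, taken without the identification of the outer sides, each being
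one of the eight blocks of the next. Let $\rho$ be its graph distance and
$P_t(x,y)$ the transition probabilities of simple random walk.

\begin{corollary}\label{c:imc}
On the infinite magic carpet, with $\beta=\log_2\tau<3$, we have for all
integers $t\ge1\vee\rho(x,y)$
\begin{align*}
P_t(x,y)&\le Ct^{-3/\beta}\exp\big(-C^{-1}(\rho(x,y)^\beta/t)^{1/(\beta-1)}\big),\\
P_t(x,y)+P_{t+1}(x,y)&\ge C^{-1}t^{-3/\beta}
 \exp\big(-C(\rho(x,y)^\beta/t)^{1/(\beta-1)}\big).
\end{align*}
The walk is transient, and every positive harmonic function is constant.
\end{corollary}

\begin{remark}
Both conditions on a rule are used in the proof. We do not treat the Klein
bottle variant in \cite{GSS}, which lacks the diagonal symmetry, or fractals
such as the Menger sponge, whose shell is incomplete.
\end{remark}

Section \ref{s:pre} contains the definitions and some elementary lemmas. The
main estimate is proved in Section \ref{s:core}, and is applied to the graph
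energies in Section \ref{s:graph}. We prove Theorem \ref{t:uniq} in Section
\ref{s:uni}, and Theorem \ref{t:main} and the corollaries in Section
\ref{s:conv}.

Here is an outline of the argument. To any symmetric energy on a cube-like
space we attach a number $H$: its Poincar\'e constant with respect to the
energy measures of the equilibrium potentials between opposite facets. We show
that a fixed number of substitutions produces a space with
$H\le C+\frac12H_*$, where $H_*$ is the largest value at the preceding stages.
The gain comes from the shell. After $k$ substitutions it contains $2^k$
disjoint Euclidean layers separating two opposite facets, and a given function
has little energy in one of them. This replaces the corner moves and slides of
\cite{BB4}. The resulting bound on $H$ depends only on the rule, and not on the
energy. So the self-similar forms are uniformly comparable, and uniqueness
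follows by the subtraction argument of \cite{BBKT}. We then use uniqueness a
second time to show that the normalizing constants do not drift.

The letter $C$ denotes constants which depend only on $Y$, and on $X$ when a
base complex is present. Subscripts indicate further dependence. Constants
written $c$ may also depend on the forms under discussion.

\section{Preliminaries}\label{s:pre}

\subsection{Cube complexes}

Let $d\ge2$ and let $G$ be the group of isometries of $Q=[0,1]^d$. The facets of
$Q$ are $F_i^a=\{x_i=a\}$, $a\in\{0,1\}$, and $r_i\in G$ is the reflection which
exchanges $F_i^0$ and $F_i^1$.

A {\sl complex} $X$ consists of a finite set $W(X)$ of {\sl cubes} and a set of
{\sl gluings}. A gluing is specified by cubes $v,w$, a facet $F$ and an element
$g\in G$; it identifies $(v,x)$ with $(w,gx)$ for $x\in F$. We allow $v=w$, and a
facet may occur in any number of gluings. We always assume that any two cubes
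are joined by a chain of gluings. The gluings generate a closed equivalence
relation on $W(X)\times Q$, and two cubes {\sl meet} if they contain equivalent
points. If $(v,x)$ is equivalent to a point of $w$, then so is every point of
the smallest face containing $x$. Thus cubes which meet share a vertex. The
cubes containing a given point are joined by chains of gluings among themselves.

\begin{definition}\label{d:rule}
Let $L\ge3$. A complex $Y$ is a {\sl rule} if it has the following properties.
\begin{description}
\item[(R1)] (Shell) Among the cubes of $Y$ are the cubes of side $1/L$ in the
standard subdivision of $Q$ which touch $\partial Q$, parametrized by
homotheties. The gluings which involve a facet meeting $\partial Q$ are exactly
the Euclidean gluings between adjacent cubes of this shell.
\item[(R2)] (Symmetry) $G$ acts on $W(Y)\times Q$ by maps
$(w,x)\mapsto(gw,g_wx)$ with $g_w\in G$. The action permutes the gluings, and is
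the Euclidean one on the shell.
\end{description}
\end{definition}

Note that $N=\#W(Y)\ge2L^{d-1}$. For the magic carpet $d=2$, $L=3$, and $Y$ is
the shell with opposite sides of the hole glued by translations. The projective
variant uses the half-turn about the centre instead. Other examples, in any
dimension, are obtained by filling the hole with several cubes having a common
boundary (pillow spaces), by capping it with $2d+1$ facets of a $(d+1)$-cube
(snowspheres), or by attaching handles.

Fix a rule $Y$. Let $X[Y]$ be the complex obtained by replacing each cube of $X$
by a copy of $Y$, each gluing of $X$ being subdivided into $L^{d-1}$ gluings
between shell cubes. Put $X_0=X$ and $X_{n+1}=X_n[Y]$. When $X$ is the single
cube $Q$ we write $Y_n$ for $X_n$. Then $G$ acts on $Y_n$, and
$X_{n+k}=X_n[Y_k]$.

\begin{lemma}\label{l:geom}
(a) Each cube of $X_n$ meets at most $C$ cubes.

(b) If two cubes of $X_{n+1}$ meet a common cube, then their parents meet.
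\end{lemma}

\begin{proof}
Consider the copy of $Y$ replacing a cube $z$ of $X_n$. By (R1), a point
$x\in\partial Q$ of this copy is identified in $X_{n+1}$ precisely with the points
identified with $(z,x)$ in $X_n$. Any other point is identified only with points
of the same copy, and so has at most $N\#G$ representatives. If $x\in\partial Q$
is interior to a face of dimension $m$, then for some $j$ it lies in exactly
$2^j$ shell cubes, and in each it is interior to a face of dimension $m-j$. So
all later substitutions together multiply the number of representatives by at
most $2^d$. Applying this to vertices gives (a).

For (b), let $z$ be the parent of the common cube. We may assume that $z$ differs
from the other two parents. Each of these then contains a face of $z$, and both
faces touch one cube of side $1/L$. Two such faces intersect.
\end{proof}

\subsection{The limit space}

An {\sl address} is a sequence of cubes $\omega_n\in W(X_n)$, each the parent of
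the next. Let $q(\omega,\omega')=2^{-n}$, where $n\le\infty$ is the first level at
which $\omega_n$ and $\omega'_n$ do not meet. By Lemma \ref{l:geom}(b),
$q(\omega,\omega')\le2\max(q(\omega,\omega''),q(\omega'',\omega'))$. So Frink's
chain construction \cite{Fr} gives a pseudometric $\varrho$ with
$q/4\le\varrho\le q$. Let $(K_X,\varrho)$ be the associated compact metric space.
The {\sl cell} $K_w$ of a cube $w$ is the image of the addresses passing through
$w$. Let $\mu$ be the image of the measure on addresses which gives each cube of
$X_n$ mass $N^{-n}$. For $f$ on $K_X$ we write $f_w$ for its pull-back under the
natural map $K\to K_w$.

\begin{lemma}\label{l:limit}
The boundary $\partial Q$ embeds equivariantly in $K$, the addresses of $x$ being
the nested sequences of shell cubes containing $x$. For each $n$, the space $K_X$
is obtained from copies of $K$ indexed by $W(X_n)$ by performing the gluings of
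$X_n$. Almost every point has a single address, and
$\mu(B(x,r))\asymp r^\alpha$ for $r\le1$.
\end{lemma}

\begin{proof}
Suppose that two addresses at distance $0$ pass through distinct cubes $v,w$ of
$X_n$. At every later level their cubes meet, necessarily on the boundaries of
$v$ and $w$. So the addresses continue as nested sequences of shell cubes which
shrink to points $x,y\in\partial Q$, and $(v,x)$ is equivalent to $(w,y)$ since the
relation is closed. The converse is clear. This description, applied at the
first level where two addresses differ, gives the first two assertions. The
addresses of $\partial Q$ have measure at most $2d(L^{d-1}/N)^n$ for every $n$,
which gives the third. Finally, if $x\in K_w$ with $w\in W(X_n)$, then
\begin{equation}\label{e:ball}
B(x,2^{-n-2})\subset\bigcup\{K_v: v\text{ meets }w\}\subset B(x,2^{-n}),
\end{equation}
and we use Lemma \ref{l:geom}(a).
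\end{proof}

\subsection{Tiles}

We need to treat graphs and fractals at the same time.

\begin{definition}
A {\sl tile} is a compact metrizable space $T$ with a continuous action of $G$
and the following structure.
\begin{description}
\item[(T1)] A closed $G$-invariant set $\partial T\subset\partial Q$ is
equivariantly embedded in $T$. For a facet $F$ we also write $F$ for
$F\cap\partial T$.
\item[(T2)] $\sA\subset C(T)$ is a $G$-invariant algebra containing the
constants, and $\Gam$ is a symmetric bilinear map from $\sA\times\sA$ to finite
signed measures on $T$, with $\Gam(f):=\Gam(f,f)\ge0$ and
$\Gam(fg,u)=f\,\Gam(g,u)+g\,\Gam(f,u)$.
\item[(T3)] The energy $E(f,g)=\Gam(f,g)(T)$ is $G$-invariant. If $f\in\sA$, then
$\hat f=(0\vee f)\wedge1\in\sA$ and $E(\hat f)\le E(f)$.
\item[(T4)] Call $\vp\in\sA$ an {\sl $i$-cutoff} if $0\le\vp\le1$ and $\vp=a$ on
$F_i^a$ for $a=0,1$. Such functions exist, and the infimum $M=M(T)$ of their
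energies is positive.
\end{description}
\end{definition}

By symmetry $M$ does not depend on $i$. Since
$\int g\,d\Gam(f)=E(f,fg)-\frac12E(f^2,g)$ for $g\in\sA$, the quantities used
below depend only on $E$.

Given a complex $X$, let $X[T]$ be the space obtained by gluing copies of $T$ as
prescribed by $X$. A {\sl function on $X[T]$} will mean a family $(f_w)$ of
elements of $\sA$ which respects the gluings. Its energy is $\sum_wE(f_w)$, and
its energy measure is defined in the same way. For a set $\Lam$ of cubes we put
$E_\Lam(f)=\sum_{w\in\Lam}E(f_w)$. The space $Y_k[T]$ is again a tile; (T4) is
checked in Section \ref{ss:layers}.

The simplest tile is the {\sl star} $T_0$, the metric graph with $2d$ edges of
unit resistance joining the centre of $Q$ to the centres of its facets, with
$\sA=H^1(T_0)$. For $u:W(X)\to\bR$ let $D_X(u)$ be the least energy of a function
on $X[T_0]$ which takes the values $u$ at the centres. We write $D_n$ for
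$D_{X_n}$; then $D_n(u)=-\sum_wu(w)\Delta_nu(w)$.

A {\sl chart} of $T$ is a $G$-equivariant map $h=(h_1,\dots,h_d):T\to Q$ such
that each $h_i$ is an $i$-cutoff. Its energy is the common value of the $E(h_i)$.
Averaging over $G$ shows that there are charts $h^l$ whose energies tend to $M$.
If $v$ vanishes on $F_i^0\cup F_i^1$, then $E(h_i^l+tv)\ge M$ for all $t$ by
(T3), so
\begin{equation}\label{e:harm}
E(h^l_i,v)^2\le(E(h^l_i)-M)\,E(v).
\end{equation}
By the parallelogram law $(h_i^l)_l$ is Cauchy for $E$. Hence $\Gam(h_i^l)$
converges in total variation to a measure $\gam_i$ of mass $M$.

For $F=F_i^1$ put $h_F^l=h_i^l$, and for $F=F_i^0$ put $h_F^l=1-h_i^l$. Define the
{\sl facet value} of $f\in\sA$ by
\[ \nu_Ff=M^{-1}\lim_lE(h^l_F,\tilde f), \]
where $\tilde f\in\sA$ equals $f$ on $F$ and vanishes on the opposite facet. By
\eqref{e:harm} this is independent of the choice of $\tilde f$, and $\nu_F1=1$.
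Also $\nu_{gF}f=\nu_F(f\circ g)$. Therefore {\sl a function on $X[T]$ has the same
facet value on the two sides of each gluing}.

\begin{lemma}\label{l:basic}
Let $f\in\sA$, $a\in\bR$, and let $F$ be one of $F_i^0,F_i^1$.

(a) $M(\nu_{F_i^1}f-\nu_{F_i^0}f)^2\le E(f)$.

(b) If $f-a=g_0+g_1$, where $g_j\in\sA$ vanishes on $F_i^j$, then
\[ M(\nu_Ff-a)^2+\int(f-a)^2d\gam_i\le9\big(E(g_0)+E(g_1)\big). \]

(c) For any $i$-cutoff $\vp$, the left side in (b) is at most
$36\big(E(f)+\int(f-a)^2d\Gam(\vp)\big)$.
\end{lemma}

\begin{proof}
(a) Taking $\tilde f=\vp f$ and $\tilde f=(1-\vp)f$, we see that the difference of
the facet values is $M^{-1}\lim E(h_i^l,f)$.

(b) We have $\nu_{F_i^1}f-a=\nu_{F_i^1}g_0-\nu_{F_i^0}g_0$, and similarly for
$F_i^0$. So (a) bounds the first term. The functions $v^l=g_0^2(1-h_i^l)$ vanish
on both facets and have bounded energy. By \eqref{e:harm},
\[ E(h_i^l,v^l)=-\int g_0^2\,d\Gam(h^l_i)+2\int g_0(1-h_i^l)\,d\Gam(h_i^l,g_0)\to0. \]
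The Cauchy--Schwarz inequality now gives $\int g_0^2d\gam_i\le4E(g_0)$. The same
holds for $g_1$.

(c) Apply (b) with $g_0=\vp(f-a)$ and $g_1=(1-\vp)(f-a)$.
\end{proof}

\begin{definition}
Let $\gam=\sum_i\gam_i$, and let $\la f\ra$ be the mean of $f$ with respect to
$\gam$. Define $H(T)$ to be the least $H\in[1,\infty]$ such that
\[ \int(f-\la f\ra)^2d\gam\le H\,E(f),\qquad f\in\sA. \]
\end{definition}

This is a cutoff Sobolev inequality written as a Poincar\'e inequality. That
formulation, and the splitting in Lemma \ref{l:basic}(b), appear in \cite{EB},
where they are credited in part to Anttila and Murugan. Note that $H$ does not
change when $E$ is multiplied by a constant. Lemma \ref{l:basic}(c) with
$\vp=h_i^l$ gives
\begin{equation}\label{e:facet}
M(\nu_Ff-\la f\ra)^2\le72\,H\,E(f)\qquad\text{for every facet }F.
\end{equation}

We now describe how to pass between graphs and general tiles. Let $u:W(X)\to\bR$
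and let $h$ be a chart. Assign to each vertex of $X$ the average of $u$ over the
cubes containing it, and let $P_w$ be the multilinear function on $Q$ with the
values assigned to the vertices of $w$. Since $h$ is equivariant and maps each
facet into itself, $(P_w\circ h)_w$ is a function on $X[T]$. We call it the
{\sl interpolant} $Iu$. On the cube $w$ it takes values in the convex hull of
$\{u(v):v\text{ meets }w\}$. In the other direction, given $f$ on $X[T]$, let
$f^\flat$ be the function on $X[T_0]$ which is linear on edges, equals
$\la f_w\ra$ at the centre of $w$, and equals $\nu_Ff_w$ at the centre of its
facet $F$.

\begin{lemma}\label{l:interp}
Suppose that each cube of $X$ meets at most $C$ cubes, and let
$\delta_w=\max\{|u(v)-u(w)|:v\text{ meets }w\}$. Then
\[ E((Iu)_w)\le C\delta_w^2E(h_1),\qquad\sum_w\delta_w^2\le CD_X(u),\qquad
M(T)E(f^\flat)\le CH(T)E(f). \]
\end{lemma}

\begin{proof}
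The first bound follows from the Leibniz rule, as $0\le h_i\le1$. The second
holds because a cube meeting $w$ is joined to $w$ by gluings among cubes meeting
$w$. The third follows from \eqref{e:facet}.
\end{proof}

\section{A Poincar\'e inequality for tiles}\label{s:core}

In this section we prove the following estimate.

\begin{proposition}\label{p:core}
There exist $J\ge1$ and $C$, depending only on the rule, such that for every
tile $T$
\[ H(Y_J[T])\le C+\tfrac12\max_{0\le j<J}H(Y_j[T]). \]
\end{proposition}

\subsection{Layers}\label{ss:layers}

Fix a direction $i$. The shell contains two slabs of $L^{d-1}$ cubes, those
touching $F_i^0$ and those touching $F_i^1$. These are the {\sl layers} of depth
$1$. A layer of depth $k+1$ is obtained from a layer of depth $k$ by selecting the
same one of the two slabs in each of its cubes. Thus $Y_k$ has $2^k$ disjoint
layers in direction $i$. Each is a grid of $L^{k(d-1)}$ cubes. By (R1), the only
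gluings involving its lateral facets are the Euclidean ones, which are given by
the reflections $r_j$, $j\ne i$. For each $j\neq i$ the layer splits into
{\sl rows} of $L^k$ cubes in direction $j$. We write $\Lam_k(F)$ for the layer of
depth $k$ which touches the facet $F$.

Let $\vp$ be an $i$-cutoff on $T$ with $\vp\circ r_j=\vp$ for $j\ne i$; for
example, $\vp=h_i$ for a chart $h$. Place $\vp$ on each cube of $\Lam_1(F_i^0)$
and the constant $1$ on all other cubes of $Y$. Alternatively, place $\vp$ on
$\Lam_1(F_i^1)$ and $0$ elsewhere. In either case we get an $i$-cutoff on $Y[T]$
with the same invariance, since the non-lateral gluings of the slab involve only
facets on which $\vp$ equals the chosen constant. By iteration, each layer $\Lam$
of depth $k$ gives an $i$-cutoff $\psi_\Lam$ on $Y_k[T]$ which equals $\vp$ on each
cube of $\Lam$ and is constant on every other cube. If $\Lam$ lies in a layer
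$\Lam'$ of smaller depth, then the restriction of $\psi_\Lam$ to any cube of
$\Lam'$ is an $i$-cutoff for that cube.

The average $2^{-k}\sum_\Lam\psi_\Lam$ is the {\sl staircase} of depth $k$. Its
energy measure is $4^{-k}\sum_\Lam\Gam(\psi_\Lam)$, and hence
\begin{equation}\label{e:stair}
M(Y_k[T])\le2^{-k}L^{k(d-1)}M(T).
\end{equation}
Starting from a chart of $T$, the staircases in the $d$ directions form a chart of
$Y_k[T]$. On each cube of $Y_k$, every coordinate of this chart stays in an
interval of length $2^{-k}$ which does not depend on $T$ or on the initial chart.

Along a row of $\ell$ cubes joining $F_i^0$ to $F_i^1$, the facet values of an
$i$-cutoff pass from $0$ to $1$. By Lemma \ref{l:basic}(a), its energy in the row
is at least $M(T)/\ell$. In particular $M(Y[T])>0$, which completes the
verification of (T4).

\begin{lemma}\label{l:layer}
Let $\Lam$ be a layer of depth $k$ in direction $i$, and let $f$ be a function on
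$Y_k[T]$. There exists $a\in\bR$ such that
\[ \sum_{w\in\Lam}\int(f_w-a)^2d\gam_i\le C\big(L^{2k}+H(T)\big)E_\Lam(f). \]
\end{lemma}

\begin{proof}
Let $R$ be a row of $\Lam$ in a direction $j\ne i$, and let $b$ be the facet value
at its initial facet. By Lemma \ref{l:basic}(a),
$M(\nu_{F_j^0}f_w-b)^2\le L^kE_R(f)$ for each $w\in R$. With \eqref{e:facet} this
gives
\[ M\sum_{w\in R}(\la f_w\ra-b)^2\le C(L^{2k}+H)E_R(f). \]
Let $a$ be the average of the $\la f_w\ra$ over $\Lam$. On a product space the
variance is at most the sum of the expected variances in the separate
coordinates. So summing over all rows gives
$M\sum_{w\in\Lam}(\la f_w\ra-a)^2\le C(L^{2k}+H)E_\Lam(f)$. The lemma now follows
from the definition of $H$.
\end{proof}

The coefficient of $H(T)$ here does not depend on $k$. This is essential in what
follows.

\subsection{Comparison of facet values}

Fix a tile $T$ and $J\ge1$. For $0\le k\le J$ let $M^{(k)}$ and $H^{(k)}$ be the
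constants of $Y_{J-k}[T]$, which is the tile occupying each cube of depth $k$ in
$Y_J[T]$. Let $H_*=\max_{1\le k\le J}H^{(k)}$; we may assume that $H_*<\infty$.
Throughout this subsection $f$ is a function on $Y_J[T]$.

\begin{lemma}\label{l:sub}
Let $k\ge1$, $m\ge0$, $k+m\le J$, and $w\in\Lam_k(F)$. Then
\[ M^{(0)}(\nu_Ff-\nu_Ff_w)^2\le\big(C_{k,m}+C_k2^{-m}H_*\big)E(f). \]
\end{lemma}

\begin{proof}
Among the $2^m$ layers of depth $k+m$ in $\Lam_k(F)$, choose $\Lam$ with
$E_\Lam(f)\le2^{-m}E(f)$. Let $\psi^l_\Lam$ be its cutoff built from the minimizing
chart $h^l$, and let $a$ be given by Lemma \ref{l:layer}. Then
\[ \lim_l\int(f-a)^2d\Gam(\psi^l_\Lam)\le\big(C_{k,m}+C2^{-m}H_*\big)E(f). \]
Now $\psi_\Lam^l$ is a cutoff both for the whole tile and for the cube $w$. By Lemma
\ref{l:basic}(c), both $M^{(0)}(\nu_Ff-a)^2$ and $M^{(k)}(\nu_Ff_w-a)^2$ satisfy a
bound of the same form. Finally, $M^{(0)}\le C_kM^{(k)}$ by \eqref{e:stair}.
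\end{proof}

The next lemma takes the place of a corner move.

\begin{lemma}\label{l:turn}
For each $\eps>0$ there exist $J_\eps$ and $C_\eps$ such that, if $J\ge J_\eps$,
then for all facets $F,F'$
\[ M^{(0)}(\nu_Ff-\nu_{F'}f)^2\le(C_\eps+\eps H_*)E(f). \]
\end{lemma}

\begin{proof}
By Lemma \ref{l:basic}(a) we may assume that $F$ and $F'$ are not parallel. Choose
$w\in\Lam_k(F')$ with $E(f_w)\le L^{-k(d-1)}E(f)$. By \eqref{e:facet} and
\eqref{e:stair},
\[ M^{(0)}(\nu_Ff_w-\nu_{F'}f_w)^2\le C2^{-k}H_*E(f). \]
The row of $\Lam_k(F')$ through $w$ which is perpendicular to $F$ ends in a cube
$v\in\Lam_k(F)$. By Lemma \ref{l:basic}(a) and \eqref{e:stair},
$M^{(0)}(\nu_Ff_v-\nu_Ff_w)^2\le C_kE(f)$. Lemma \ref{l:sub} compares $\nu_Ff_v$
with $\nu_Ff$, and $\nu_{F'}f_w$ with $\nu_{F'}f$. Adding the four estimates,
\[ M^{(0)}(\nu_Ff-\nu_{F'}f)^2\le\big(C_{k,m}+(C2^{-k}+C_k2^{-m})H_*\big)E(f). \]
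Choose $k$, then $m$, and let $J_\eps=k+m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
Let $k\ge1$, $\eps>0$ and $J=k+J_\eps$. Apply Lemma \ref{l:turn} in each cube of
$Y_k$. Facet values agree across gluings and $Y_k$ is connected, so there is a
number $a$ such that
\[ M^{(k)}(\nu_Ff_w-a)^2\le C_k(C_\eps+\eps H_*)E(f) \]
for all $w\in W(Y_k)$ and all $F$. By \eqref{e:facet} and the definition of $H$,
\[ \int(f_w-a)^2d\gam_i\le CH_*E(f_w)+C_k(C_\eps+\eps H_*)E(f). \]
Let $\vp^l$ be the staircase of depth $k$ in direction $i$ built from $h^l$. Since
the layers are disjoint,
\[ \lim_l\int(f-a)^2d\Gam(\vp^l)\le\big(C4^{-k}H_*+C_k(C_\eps+\eps H_*)\big)E(f). \]
We apply Lemma \ref{l:basic}(c) and sum over $i$ to obtain
\[ H^{(0)}\le C+C4^{-k}H_*+C_k(C_\eps+\eps H_*). \]
It remains to choose $k$ with $C4^{-k}\le1/4$, and then $\eps$ with
$C_k\eps\le1/4$.
\end{proof}

\section{Limits of the graph energies}\label{s:graph}

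\subsection{Conductance and Poincar\'e estimates}

Let $T_n=Y_n[T_0]$. This is a finite connected metric graph, so $H(T_n)<\infty$ and
there is an {\sl optimal} chart, of energy $M(T_n)$. Proposition \ref{p:core} and
induction give
\begin{equation}\label{e:Hn}
\sup_nH(T_n)\le C.
\end{equation}
We obtain the scale factor from two multiplicative inequalities, as in \cite{BB3}.

\begin{lemma}\label{l:sigma}
There exists $\sigma\in(0,L^{d-1}/2]$ such that
$C^{-1}\sigma^n\le M(T_n)\le C\sigma^n$.
\end{lemma}

\begin{proof}
If $f$ is a $1$-cutoff on $T_{m+n}=Y_m[T_n]$, then $f^\flat$ is a function on $T_m$
equal to $a$ on $F_1^a$. By Lemma \ref{l:interp} and \eqref{e:Hn},
$M(T_m)M(T_n)\le CM(T_{m+n})$. Conversely, let $u$ be a $1$-cutoff on $T_m$.
Interpolate its values at the centres using the optimal chart of $T_n$, but give
the vertices on $F_1^a$ the value $a$. A cube containing such a vertex has its
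centre joined by an edge to $F_1^a$. So the proof of Lemma \ref{l:interp} shows
that the resulting cutoff has energy at most $CM(T_n)E(u)$. Thus
$M(T_{m+n})\asymp M(T_m)M(T_n)$, and Fekete's lemma gives $\sigma$. The upper bound
on $\sigma$ follows from \eqref{e:stair}.
\end{proof}

Set $\tau=N/\sigma\ge4$. For a function $u$ on $X_n[T_0]$ let
$\sD_n(u)=\sigma^{-n}E(u)$ and $\sD_n(u;\Lam)=\sigma^{-n}E_\Lam(u)$. Let $\bar u$ be
the step function on $K_X$ given by the values of $u$ at the centres. We write
$u_n\to f$ when $\bar u_n\to f$ in $L^2(\mu)$.

\begin{lemma}\label{l:PI}
For $u$ on $T_n$, and $a$ equal to $\la u\ra$ or to any $\nu_Fu$, we have
$\|\bar u-a\|_2^2\le C\sD_n(u)$.
\end{lemma}

\begin{proof}
Let $n\ge1$. By Lemma \ref{l:sub} with $k=1$, $m=0$, together with \eqref{e:facet},
\eqref{e:Hn} and the connectedness of $Y$, we have
$(\la u\ra-\la u_w\ra)^2\le C\sigma^{-n}E(u)$ for $w\in W(Y)$. Let $u^{(k)}$ be the
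step function equal to $\la u_w\ra$ on $K_w$ for $w\in W(Y_k)$. Applying the last
bound in each cube of $Y_k$ gives
$\|u^{(k+1)}-u^{(k)}\|_2^2\le C\tau^{-k}\sD_n(u)$. Clearly also
$\|\bar u-u^{(n)}\|_2^2\le C\tau^{-n}\sD_n(u)$, even for $n=0$. Sum over $k$, and use
\eqref{e:facet} again.
\end{proof}

We record three consequences, for $k\le n$. Applying the lemma in each cell of
level $k$ gives
\begin{equation}\label{e:P1}
\|\bar u-A_k\bar u\|_2^2\le C\tau^{-k}\sD_n(u).
\end{equation}
If $v,w\in W(X_k)$ are glued, they share a facet value, so
\begin{equation}\label{e:P2}
\sigma^{-k}\big(A_k\bar u(v)-A_k\bar u(w)\big)^2\le C\sD_n(u;\{v,w\}).
\end{equation}
If $\Lam$ is a layer of depth $k$ in $T_n$, and $\psi_\Lam$ is built from the optimal
chart, then \eqref{e:Hn} gives
\begin{equation}\label{e:CS}
\sigma^{-n}\int u^2d\Gam(\psi_\Lam)\le C\sD_n(u;\Lam)
 +C\sigma^{-k}\sum_{w\in\Lam}A_k\bar u(w)^2 .
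\end{equation}
From now on, layer cutoffs on $T_n$ are always built from the optimal chart.

Following \cite{KZ}, define
\[ \sN(f)=\sup_k\sigma^{-k}D_k(A_kf),\qquad\sF_X=\{f\in L^2(K_X,\mu):\sN(f)<\infty\}, \]
and give $\sF_X$ the norm $(\sN(f)+\|f\|_2^2)^{1/2}$. By \eqref{e:P1}, a sequence
$(u_n)$ with $\|\bar u_n\|_2$ and $\sD_n(u_n)$ bounded has a convergent subsequence.
By \eqref{e:P2}, along any subsequence,
\begin{equation}\label{e:lsc}
u_n\to f\quad\text{implies}\quad\sN(f)\le C\liminf\sD_n(u_n).
\end{equation}
Applying \eqref{e:P1} and \eqref{e:lsc} to the functions $A_nf$, we get for
$f\in\sF$ and $f\in\sF_X$ respectively
\begin{equation}\label{e:N}
\Var_\mu(f)\le C\sN(f),\qquad\sigma^{-k}\sum_{w\in W(X_k)}\sN(f_w)\le C\sN(f).
\end{equation}

We also regard $\sD_n$ as a functional on $L^2(K_X,\mu)$, equal to $\sigma^{-n}D_n$
on step functions of level $n$ and to $\infty$ elsewhere. Its generator is
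$\tau^n\Delta_n$. Recall that $\sD_n$ {\sl $\Gamma$-converges} to $\sD$ if
$\sD(f)\le\liminf\sD_n(u_n)$ whenever $u_n\to f$, and each $f$ has a {\sl recovery
sequence} $u_n\to f$ with $\sD_n(u_n)\to\sD(f)$. Every subsequence has a
$\Gamma$-convergent subsequence, and the limit is a closed quadratic form
\cite[Theorems 8.5 and 11.10]{DM}. Any such limit inherits the Markov property, has
domain $\sF_X$, and satisfies $C^{-1}\sN\le\sD\le\sN$. In particular the norm of
$\sF_X$ is equivalent to a Hilbert norm. When $X=Q$ the limit is $G$-invariant.

\subsection{Regularity}

Let $\sA_X=\sF_X\cap C(K_X)$. When $X=Q$ we write $\sA$.

\begin{lemma}\label{l:reg}
$\sA_X$ is dense in $\sF_X$ and in $C(K_X)$.
\end{lemma}

\begin{proof}
Let $j\ge1$ and $u:W(X_k)\to\bR$. Interpolate $u$ in $X_k[T_n]$ using the staircase
chart of depth $j$, whose energy is at most $C_j\sigma^n$. Let $I_{k,j}u$ be a limit
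point as $n\to\infty$. By Lemma \ref{l:interp} and \eqref{e:lsc},
\[ \sN(I_{k,j}u)\le C_j\sigma^{-k}D_k(u),\qquad\|I_{k,j}u-u\|_2^2\le CN^{-k}D_k(u). \]
By Urysohn's lemma and averaging, there is a continuous equivariant map $K\to Q$
sending each facet into itself. Forming its staircase of depth $j$ and
interpolating $u$, we get a continuous function on $K_X$. Any two staircases of
depth $j$ differ by at most $2^{-j}$, so this function is uniformly within
$C2^{-j}\|u\|_\infty$ of $I_{k,j}u$.

Now let $f\in\sF_X$ and $\vp\in C(K_X)$ satisfy $\|f-\vp\|_\infty<\delta$, and let
$\eps>0$. Fix $j$ so large that each $I_{k,j}A_kf$ is within $\eps$ of a continuous
function. As $k\to\infty$ these functions stay bounded in $\sF_X$ and converge to
$f$ in $L^2$, hence weakly in $\sF_X$. For large $k$ they are uniformly within
$\delta$ of $\vp$. By Mazur's lemma some convex combination $f'$ of them satisfies
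\[ \|f'-f\|_{\sF_X}<\eps,\qquad\|f'-f\|_\infty<2\delta,\qquad
\operatorname{dist}_\infty(f',C(K_X))<\eps. \]
Repeat this step with $\eps/2,\eps/4,\dots$. The resulting sequence converges in
both norms to some $f''\in\sA_X$, with $\|f''-f\|_{\sF_X}\le2\eps$ and
$\|f''-f\|_\infty\le2\delta+4\eps$.

Taking $\vp=0$ shows that bounded elements of $\sF_X$ are in the closure of $\sA_X$,
and these are dense by the Markov property. Given $\vp$ and $\delta$, we may take
$f=I_{k,1}A_k\vp$ with $k$ large. This gives density in $C(K_X)$.
\end{proof}

\subsection{Boundary values}

For $f\in C(K)$ let $m_Ff$ be the Lebesgue mean of $f$ over the facet $F$.

\begin{lemma}\label{l:trace}
If $f\in\sA$, then $(m_Ff-\int f\,d\mu)^2\le C\sN(f)$.
\end{lemma}

\begin{proof}
Let $a_k$ be the average of $A_kf$ over $\Lam_k(F)$, with $a_0=\int f\,d\mu$. Then
$a_k\to m_Ff$. By \eqref{e:N} and $\sigma\le L^{d-1}/2$,
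\[ (a_{k+1}-a_k)^2\le CL^{-k(d-1)}\sum_{w\in W(Y_k)}\Var_\mu(f_w)\le C2^{-k}\sN(f).
\qedhere \]
\end{proof}

For $f\in C(K_X)$ let $\Pi_nf$ be the function on $X_n[T_0]$ which is linear on
edges, equals $A_nf(w)$ at the centre of $w$, and equals $m_Ff_w$ at the centre of
its facet $F$. It respects the gluings, since these are isometries. By Lemma
\ref{l:trace} and \eqref{e:N}, for any $\Lam\subset W(X_k)$ and $n\ge k$,
\begin{equation}\label{e:Pi}
\sD_n(\Pi_nf;\Lam)\le C\sigma^{-k}\sum_{w\in\Lam}\sN(f_w).
\end{equation}
Together with \eqref{e:N} this shows that, for each $k$,
\begin{equation}\label{e:dom}
\sA_X=\{f\in C(K_X):f_w\in\sA\text{ for all }w\in W(X_k)\}.
\end{equation}

The next lemma says that no energy is lost at the boundary. For Sierpinski carpets,
control of the energy near the boundary is also a main step in \cite{CC}.

\begin{lemma}\label{l:bdry}
Suppose that $\sD_n$ $\Gamma$-converges to $\sD$ on $K$ along a subsequence. Then
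each $f\in\sA$ has a recovery sequence which agrees with $\Pi_nf$ on $\partial T_n$
and takes values in $[\min f,\max f]$.
\end{lemma}

\begin{proof}
All limits in $n$ are along the subsequence. Let $(u_n)$ be a recovery sequence. By
truncation we may assume that $|u_n|\le\|f\|_\infty$.

Step 1. We show that for each facet $F$, writing $\Lam_k=\Lam_k(F)$,
\begin{equation}\label{e:noconc}
\lim_k\limsup_n\sD_n(u_n;\Lam_k)=0.
\end{equation}
We may take $F=F_1^0$. If \eqref{e:noconc} fails, then along a further subsequence
the limits $e_k=\lim_n\sD_n(u_n;\Lam_k)$ exist and decrease to some $e>0$. Let $\Lam'$
be the layer of depth $k+1$ in $\Lam_k$ other than $\Lam_{k+1}$. For $w\in\Lam_k$ let
$b(w)$ be the mean of $\bar u_n$ over the cells of $\Lam'$ in $w$. Regard $\Lam_k$,
with its lateral gluings, as a complex, and let $v$ be the interpolant of $b$ with
the optimal chart of $T_{n-k}$. Using \eqref{e:P2} for the lateral gluings of $\Lam'$,
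and Lemma \ref{l:interp}, we obtain
\[ \sD_n(v;\Lam_k)+\sigma^{-k}\sum_{z\in\Lam'}A_{k+1}(\bar u_n-\bar v)(z)^2
\le C\sD_n(u_n;\Lam'). \]
Let $u_n'=v+\psi_{\Lam'}(u_n-v)$ on $\Lam_k$, and $u'_n=u_n$ elsewhere. This respects
the gluings, since $\psi_{\Lam'}=1$ on the facet $F_1^1$ of each cube of $\Lam_k$. On
the part of $\Lam_k$ outside $\Lam'$ we have $u_n'=v$. So by \eqref{e:CS},
\[ \sD_n(u_n')\le\sD_n(u_n)-\sD_n(u_n;\Lam_k)+C\sD_n(u_n;\Lam'). \]
A limit point $f^k$ of $(u_n')$ therefore satisfies
$\sD(f^k)\le\sD(f)-e_k+C(e_k-e_{k+1})$. But $|f^k|\le\|f\|_\infty$ and $f^k=f$ off the
cells of $\Lam_k$, so $f^k\to f$ in $L^2$. Lower semicontinuity gives
$\sD(f)\le\sD(f)-e$, a contradiction.

Step 2. Let $\Sigma_k=\bigcup_F\Lam_k(F)$, and let $\chi$ be the product of the
functions $\psi_{\Lam_k(F_i^0)}$ and $1-\psi_{\Lam_k(F_i^1)}$, $1\le i\le d$. Then
$\chi=0$ on $\partial T_n$ and $\chi=1$ off $\Sigma_k$. Put
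$u_n''=\Pi_nf+\chi(u_n-\Pi_nf)$. Since $u_n-\Pi_nf\to0$, \eqref{e:CS} gives, for fixed
$k$,
\[ \sD_n(u_n'')\le\sD_n(u_n)+C\sD_n(u_n;\Sigma_k)+C\sD_n(\Pi_nf;\Sigma_k)+o(1). \]
By \eqref{e:Pi}, and \eqref{e:lsc} applied in each cell of $\Sigma_k$, the third term
is at most $C\liminf_n\sD_n(u_n;\Sigma_k)$. In view of \eqref{e:noconc}, we obtain a
recovery sequence by letting $k\to\infty$ slowly with $n$. Truncation does not change
its boundary values.
\end{proof}

For a quadratic form $S$ on $\sF$ define
\[ \sR S(f)=\sigma^{-1}\sum_{w\in W(Y)}S(f_w). \]
By (R2), $\sR$ preserves $G$-invariance.

\begin{proposition}\label{p:glue}
Suppose that $\sD_{n_j}$ $\Gamma$-converges to $\sD$ on $K$. Then on $K_X$ it
$\Gamma$-converges to the form $\sum_{w\in W(X)}\sD(f_w)$ with domain $\sF_X$. In
particular, $\sD_{n_j+1}$ $\Gamma$-converges to $\sR\sD$ on $K$.
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{e:lsc} and the lower bound in each cube. If
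$f\in\sA_X$, the sequences given by Lemma \ref{l:bdry} for the $f_w$ fit together to
form a recovery sequence. Lemma \ref{l:reg} and a diagonal argument extend this to
$\sF_X$. For the last assertion take $X=Y$.
\end{proof}

\section{Uniqueness}\label{s:uni}

\begin{definition}
A {\sl tower} is a sequence $(\sE_k)_{k\ge0}$ of $G$-invariant quadratic forms on
$\sF$ such that, for some $c\geq 1$,
\[ \sE_k=\sR\sE_{k+1},\qquad c^{-1}\sN\le\sE_k\le c\,\sN,\qquad k\ge0. \]
\end{definition}

The Markov property is not part of the definition. It follows from locality, by the
argument of \cite[Theorem 2.1]{BBKT}.

\begin{lemma}\label{l:markov}
Each member of a tower is a strongly local regular Dirichlet form. With its energy
measure and the algebra $\sA$, it makes $K$ a tile.
\end{lemma}

\begin{proof}
The form $\sE_k$ is closed, has core $\sA$, and vanishes on constants. Let
$f,g\in\sA$, with $f$ constant near the support of $g$. For large $m$, one of
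$f_w,g_w$ is constant for each $w\in W(Y_m)$. Since $\sE_k=\sR^m\sE_{k+m}$, we get
$\sE_k(f,g)=0$. For any $f\in\sA$ we have $(f-\eps)_+\to f_+$ weakly in $\sF$ as
$\eps\downarrow0$. Hence $\sE_k(f_+,f_-)=0$, and so $\sE_k(f_+)\le\sE_k(f)$. Since
$\hat f=1-(1-f_+)_+$, this gives $\sE_k(\hat f)\le\sE_k(f)$. The Markov property and
strong locality extend from the core to $\sF$; see \cite[Section 3.1]{FOT}. Finally,
(T4) follows from Lemmas \ref{l:reg} and \ref{l:trace}.
\end{proof}

\begin{proposition}\label{p:unif}
For each tower there exists $m>0$ such that $C^{-1}m\,\sN\le\sE_0\le Cm\,\sN$, where
$C$ depends only on the rule.
\end{proposition}

\begin{proof}
Write $m_k$ and $H_k$ for the constants of the tile $(K,\sE_k)$. The $m_k$ are
bounded above and away from $0$.

We first show that $\sup_kH_k<\infty$. Let $f\in\sA$ be non-constant with
$\int f\,d\mu=0$, and fix $i$. Let $\Lam$ be the layer of depth $2$ in $\Lam_1(F_i^0)$
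which does not touch $F_i^0$. By \eqref{e:CS}, \eqref{e:N} and \eqref{e:Pi},
$\sD_n(\psi_\Lam\Pi_nf)\le C\sN(f)$. A limit point $g$ of these functions satisfies
$\sN(g)\le C\sN(f)$, vanishes near $F_i^0$, and equals $f$ near $F_i^1$. Choose
$\vp\in\sA$ equal to $0$ near $F_i^0$ and to $1$ near $F_i^1$. Then $g-\vp f$ vanishes
near both facets. By \cite[Lemma 2.3.4]{FOT} it is a limit in $\sF$ of elements of
$\sA$ vanishing on both facets. So there is $g_0\in\sA$ with $g_0=0$ on $F_i^0$,
$g_0=f$ on $F_i^1$, and $\sN(g_0)\le C\sN(f)$. Lemma \ref{l:basic}(b), with $a=0$ and
$g_1=f-g_0$, gives $H_k\le Cc^2$.

By \eqref{e:dom}, the tile $Y_j[(K,\sE_{k+j})]$ is $(K,\sigma^j\sE_k)$. So Proposition
\ref{p:core} gives $\sup_kH_k\le C+\frac12\sup_kH_k$. Thus $H_k\le2C$, and this bound
no longer depends on $c$.

Let $m$ be a limit point of $(m_k)$, and let $f\in\sA$. Regard $f$ as a function on
$Y_k[(K,\sE_k)]$. Lemma \ref{l:interp} gives
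\[ m_k\sD_k(f^\flat)\le C\sE_0(f),\qquad\sE_0(IA_kf)\le Cm_k\sN(f), \]
where we interpolate with a chart of energy at most $2m_k$. As $f$ is continuous, both
$f^\flat$ and $IA_kf$ converge to $f$ as $k\to\infty$. The result follows for $f\in\sA$
from \eqref{e:lsc} and the lower semicontinuity of $\sE_0$, and then for $f\in\sF$ by
density.
\end{proof}

We can now apply the subtraction argument of \cite[Section 5]{BBKT}.

\begin{theorem}\label{t:tower}
There is a form $\sE$ with $\sR\sE=\sE$ such that the towers are exactly the constant
sequences $(\lam\sE)$, $\lam>0$. Every subsequential $\Gamma$-limit of $\sD_n$ on $K$
is a multiple of $\sE$.
\end{theorem}

\begin{proof}
Let $(\sE_k)$ and $(\sE_k')$ be towers. Let $a_k$ and $b_k$ be the infimum and supremum
of $\sE'_k(f)/\sE_k(f)$ over non-constant $f$. Since $\sR$ is linear and monotone,
$a_k$ decreases to some $a>0$ and $b_k$ increases to some $b<\infty$. For $\delta>0$ the
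forms $(1+\delta)\sE_k'-a\sE_k$ are at least $\delta\sE_k'$, and so form a tower.
Deleting the first $k$ terms of a tower gives a tower. Hence Proposition \ref{p:unif}
yields
\[ (1+\delta)b_k-a\le C\big((1+\delta)a_k-a\big), \]
with $C$ independent of $k$ and $\delta$. Letting $k\to\infty$ and then $\delta\to0$
gives $b=a$. So any two towers are proportional.

Given any sequence $n_j\to\infty$, pass to a subsequence along which $\sD_{n_j-k}$
$\Gamma$-converges for every $k$. By Proposition \ref{p:glue} the limits $\sE_k$ form a
tower. Comparing it with $(\sE_{k+1})$ gives $\sE_{k+1}=\lam\sE_k$ for all $k$, and the
uniform bounds force $\lam=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniq}]
The form $\sE$ satisfies (1)--(3) with $r=\sigma^{-1}=\tau/N$, by Lemma
\ref{l:markov}, \eqref{e:N} and \eqref{e:dom}.

Let $\sE'$ satisfy (1)--(3). As in Lemma \ref{l:markov} it is strongly local, and by
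regularity there is a chart with components in $\sF'\cap C(K)$. For $f\in\sA$, the
interpolants $IA_kf$ formed with this chart converge uniformly to $f$, and the first
two bounds of Lemma \ref{l:interp} give
\begin{equation}\label{e:up}
\sE'(IA_kf)\le c\,(r\sigma)^k\sN(f).
\end{equation}
Taking $f$ non-constant and using (3), we get $r\sigma\ge1$. So, for
$f\in\sF'\cap C(K)$, both inequalities in \eqref{e:N} hold with $\sE'$ in place of
$\sN$. The proof of Lemma \ref{l:trace} then gives
$(m_Ff-\int f\,d\mu)^2\le c\,\sE'(f)$. Applying this in each cell,
\begin{equation}\label{e:down}
\sD_k(\Pi_kf)\le c\,(r\sigma)^{-k}\sE'(f).
\end{equation}
Taking $f$ non-constant and using \eqref{e:lsc}, we get $r\sigma=1$. Now \eqref{e:up},
\eqref{e:down} and lower semicontinuity show that $\sF'\cap C(K)=\sA$, and that $\sE'$
is comparable to $\sN$ there. By regularity $\sF'=\sF$. The constant sequence $(\sE')$
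is therefore a tower, and Theorem \ref{t:tower} applies.
\end{proof}

\section{Convergence and heat kernel estimates}\label{s:conv}

Theorem \ref{t:tower} leaves open the possibility that different subsequences converge
to different multiples of $\sE$. We now exclude this.

\begin{proposition}\label{p:full}
The whole sequence $\sD_n$ $\Gamma$-converges on $K$.
\end{proposition}

\begin{proof}
Suppose that $\sD_{n_j}\to a\sE$ and $\sD_{m_l}\to b\sE$, where $a,b>0$. It suffices to
prove that $b\le a$. Call a quadratic form $S$ on $\sF$ {\sl admissible} if it is
$G$-invariant and $0\le S\le c\,\sE$ for some $c$.

Step 1. Fix a free ultrafilter on the indices $l$, and write $\operatorname{LIM}$ for
limits along it. If $S$ is admissible, the forms
$\sE+\operatorname{LIM}\sR^{m_l-k}S$, $k\ge0$, are a tower. So there is a number
$\theta(S)\ge0$ such that
\begin{equation}\label{e:theta}
\operatorname{LIM}\sR^{m_l-k}S(f)=\theta(S)\,\sE(f),\qquad f\in\sF,\ k\ge0.
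\end{equation}
Clearly $\theta(\sE)=1$ and $\theta(\sR S)=\theta(S)$.

Step 2. For $f\in\sA$ let $S_j(f)$ be the least value of $\sD_{n_j}$ among functions
agreeing with $\Pi_{n_j}f$ on $\partial T_{n_j}$. By \eqref{e:Pi}, $S_j$ extends to an
admissible form of finite rank, with $S_j\le c\,\sE$ uniformly in $j$. By Lemma
\ref{l:bdry} and density,
\begin{equation}\label{e:Sj}
\limsup_jS_j(f)\le a\,\sE(f),\qquad f\in\sF.
\end{equation}
Fix $j$ and a non-constant $f\in\sA$. The minimizers for the $f_w$,
$w\in W(Y_{m_l-n_j})$, fit together to form a function $u_l$ on $T_{m_l}$ with
$\sD_{m_l}(u_l)=\sR^{m_l-n_j}S_j(f)$. By the maximum principle $u_l\to f$. The
$\Gamma$-lower bound and \eqref{e:theta} give
\begin{equation}\label{e:b}
b\le\theta(S_j).
\end{equation}

Step 3. By averaging over $G$ and by linearity, $\theta$ extends to a positive linear
functional on the bounded quadratic forms of the Hilbert space $(\sF/\bR,\sE)$. Its
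restriction to forms of finite rank is represented by a positive trace class operator.
Thus there are $g_p\in\sF$, with $\sum_p\sE(g_p)\le1$, such that $\theta$ agrees on forms
of finite rank with
\[ \theta_0(S)=\sum_pS(g_p). \]
For admissible $S$, the number $\theta_0(S)$ is the supremum of $\theta(S')$ over forms
$S'$ of finite rank with $0\le S'\le S$. By averaging, we may restrict to invariant
$S'$. Since $\sR$ preserves order and finite rank, $\theta_0(\sR S)\ge\theta_0(S)$.
Applying this also to $c\,\sE-S$, we get $\theta_0(\sR S)=\theta_0(S)$. Therefore
\[ \theta_0(S)=\operatorname{LIM}\sum_p\sR^{m_l}S(g_p)=\theta(S)\,\theta_0(\sE). \]
Here the limit and the sum may be exchanged, since $\sR^{m_l}S(g_p)\le c\,\sE(g_p)$. By
\eqref{e:b} we have $\theta_0(S_j)=\theta(S_j)>0$, and so $\theta_0(\sE)>0$. Now
\eqref{e:b}, \eqref{e:Sj} and Fatou's lemma give
\[ b\,\theta_0(\sE)\le\limsup_j\sum_pS_j(g_p)\le a\sum_p\sE(g_p)=a\,\theta_0(\sE).
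\qedhere \]
\end{proof}

We normalize $\sE$ to be this limit. By Proposition \ref{p:glue}, $\sD_n$
$\Gamma$-converges on $K_X$ to the form $\sE_X$ given, for any $k$, by
\begin{equation}\label{e:EX}
\sE_X(f)=\sigma^{-k}\sum_{w\in W(X_k)}\sE(f_w),\qquad f\in\sF_X.
\end{equation}
It is a conservative Dirichlet form. It is regular by Lemma \ref{l:reg}, and strongly
local by \eqref{e:EX}.

For the heat kernel we use the following theorem of Eriksson-Bique
\cite[Theorem 1.1]{EB}, in which the metric need not be geodesic.

\begin{theorem}\label{t:EB}
Consider a strongly local regular Dirichlet form, with energy measure $\Gam$, on a
complete metric space with a doubling measure $\mu$, and let $\beta\ge2$. Suppose that
there is a constant $c$ such that, for each ball $B$ of radius $r$,

(PI) $\int_B(f-f_B)^2d\mu\le c\,r^\beta\,\Gam(f)(cB)$ for all $f$ in the domain, where
$f_B$ is the mean of $f$ on $B$;

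(Cap) some continuous function of energy at most $c\,\mu(B)r^{-\beta}$ equals $1$ on $B$
and $0$ off $2B$.

\noindent Then the parabolic Harnack inequality with exponent $\beta$ and the elliptic
Harnack inequality hold, as do two-sided capacity bounds of order $\mu(B)r^{-\beta}$ for
annuli. The heat kernel satisfies the bounds in Theorem \ref{t:main}(c), with
$\mu(B(x,t^{1/\beta}))$ in place of $t^{\alpha/\beta}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a) Let $g_n\to g$ weakly in $L^2$. The function $(1-\tau^n\Delta_n)^{-1}A_ng_n$
minimizes $\sD_n(u)+\|u\|_2^2-2\int ug_n\,d\mu$. These minimizers are precompact by
\eqref{e:P1}. By $\Gamma$-convergence they converge in norm to $(1-\Delta)^{-1}g$. The
limit operator is compact, again by \eqref{e:P1}, so this is convergence in operator
norm.

(b) We place the walk $Z^n$ in $K_X$ by choosing a point in each cell. The finite
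dimensional distributions converge by (a). To prove tightness, let $f\in\sA_X$. Applying
Lemma \ref{l:bdry} in the cells of level $k$, and letting $k\to\infty$ slowly, we obtain
a recovery sequence of step functions $f_n$ which converges uniformly to $f$. Let
$g_n=\lam(\lam-\tau^n\Delta_n)^{-1}f_n$ and $g=\lam(\lam-\Delta)^{-1}f$. Then
$|\tau^n\Delta_ng_n|\le2\lam\|f\|_\infty$, and
\begin{align*}
\sD_n(f_n-g_n)+\lam\|f_n-g_n\|_2^2&=\sD_n(f_n)-\lam\int(f_n-g_n)f_n\,d\mu\\
&\to\sE_X(f)-\lam\int(f-g)f\,d\mu .
\end{align*}
The last expression tends to $0$ as $\lam\to\infty$. The maximal inequality for
reversible chains \cite[Appendix 1, Theorem 11.1]{KL} gives
\[ \mathbb P\Big(\sup_{s\le t}|u(Z^n_s)|\ge\eps\Big)\le
C\eps^{-1}\big(\|u\|_2^2+t\,\sD_n(u)\big)^{1/2}. \]
Take $u=f_n-g_n$. Then $f(Z^n)$ is approximated on $[0,t]$, uniformly for large $n$, by
$g_n(Z^n)$, which is a martingale plus the integral of a bounded process. Since $\sA_X$
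is a dense algebra, tightness follows from \cite[Chapter 3, Theorems 9.1 and 9.4]{EK}.

(c) We check the hypotheses of Theorem \ref{t:EB}. Doubling is in Lemma \ref{l:limit}.
Let $w\in W(X_n)$, and let $U$ be the union of cells in \eqref{e:ball}. The boundedly many
cubes meeting $w$ are joined by gluings. So by \eqref{e:N} and Lemma \ref{l:trace}, for
$f\in\sA_X$,
\[ \int_U(f-A_nf(w))^2d\mu\le CN^{-n}\sum_{v\text{ meets }w}\sE(f_v)
\le C\tau^{-n}\Gam(f)(U). \]
The last step uses \eqref{e:EX}, which implies the same decomposition for energy
measures. The inequality extends to $\sF_X$ by density. With \eqref{e:ball} it gives (PI)
for small balls. For large balls use all the cubes of $X$.

For (Cap), choose $n$ so that $2^{-n}$ is comparable to a small fixed multiple of $r$. Let
$u$ be the indicator of the boundedly many cubes of $X_n$ whose cells meet $\frac32B$. Its
interpolant, with a fixed chart of $(K,\sE)$, equals $1$ on $B$ and $0$ off $2B$. Its
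energy is at most $C\sigma^{-n}\le Cr^{\alpha-\beta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mc}]
Take for $X$ one square, glued to form a torus or a projective plane. Lemma
\ref{l:sigma} gives $\sigma\le3/2$. The rule consists of three disjoint rows joining
$F_1^0$ to $F_1^1$, of lengths $3$, $2$ and $3$. The row estimate in Section
\ref{ss:layers} gives $M(T_{n+1})\ge(\frac13+\frac12+\frac13)M(T_n)$. So $\sigma\ge7/6$,
and $\tau=8/\sigma$ lies in the stated interval.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:imc}]
For each $n$ the graph is partitioned into blocks, which are copies of the cell graph of
$Y_n$. These have diameter at most $C2^n$ by \cite[Section 2.1]{GSS}. By Lemma
\ref{l:geom}(b), vertices at distance at most $2^n$ lie in blocks which meet. Thus balls
of radius $r\ge1$ have volume of order $r^3$, and an analogue of \eqref{e:ball} holds.

Give the metric graph $\bigcup_nT_n$ its length measure and the metric
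$\max(\rho,\rho^{2/\beta})$, where $\rho$ now denotes path distance. For balls of bounded
radius, (PI) and (Cap) are the usual one-dimensional estimates. For radius of order $2^n$
they follow from Lemmas \ref{l:PI} and \ref{l:interp}, as in the proof of Theorem
\ref{t:main}(c). So Theorem \ref{t:EB} applies. Harmonic functions on the metric graph
are linear on edges. Hence the cell graph satisfies the elliptic Harnack inequality, and
the resistance across an annulus of radius $r$ is of order $r^{\beta-3}$. On a graph of
bounded degree, these two properties and volume doubling imply the two-sided sub-Gaussian
bounds, by \cite[Theorem 3.1]{GT}. Transience follows since $3/\beta>1$. The Liouville
property follows from the Harnack inequality.
\end{proof}

\end{document}
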